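\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Fop}{\mathrm{Fin}^{\mathrm{op}}}
\newcommand{\Fpt}{\mathrm{Fin}_\ast^{\mathrm{op}}}
\newcommand{\Burn}{\mathrm{Burn}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Lawv}{\mathrm{Lawv}}
\DeclareMathOperator{\lin}{lin}

\title{Solid Lawvere theories and the real place}
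\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Berman proved that several properties of symmetric monoidal $\infty$-categories, including being cartesian monoidal, semiadditive, or additive, amount to being a module over a solid semiring $\infty$-category. We add infinitely many rows to his table, and we prove that the enlarged table is complete in two ranges.

First, we classify the solid Lawvere theories whose space of unary operations is connected. Their modules are the $\infty$-categories with natural means, Mal'tsev operations, or semilattice operations, in certain combinations. Second, we classify the pointed, non-semiadditive solid Lawvere theories whose homotopy categories embed in rational matrices. Apart from $\Fpt$, they depend on two sets of primes and a real number.
\end{abstract}

\section*{Introduction}
\noindent A commutative semiring $\infty$-category $\mathcal R$ is \emph{solid} if $\mathcal R\otimes\mathcal R\to\mathcal R$ is an equivalence. Its modules then form a full subcategory of symmetric monoidal $\infty$-categories. The main theorem of \cite[Chapter 2]{Thesis} exhibits nine solid semiring $\infty$-categories and identifies their modules. Four of them are Lawvere theories: $\Fop$, $\Fpt$, $\Burn^{\mathrm{eff}}$, and $\Burn$. Our aim is to find out which other Lawvere theories belong on this list.

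For a Lawvere theory $T$ with generator $X$, write $T(n)=\mathrm{Map}(X^n,X)$, and let $hT$ be the homotopy category. We regard a commutative semiring $k$ as the theory of its modules, so that $k(n)=k^n$. It contains the theory of affine combinations
$$\Aff_k(n)=\{a\in k^n : a_1+\cdots+a_n=1\}\quad(n\geq1),\qquad \Aff_k(0)=\emptyset.$$
Let $\B=\{0,1\}$ be the Boolean semiring. For a subring $\Lambda\subseteq\Q$, let $\Lambda_+\subseteq\Lambda\times\B$ be the subsemiring $\{(0,0)\}\cup(\Lambda\times\{1\})$.

\begin{main}\label{A}
For each semiring $k$ in the table below, there is a unique solid Lawvere theory $\A_k$ with $h\A_k\cong\Aff_k$. These are pairwise inequivalent, and every nonzero solid Lawvere theory $T$ with $T(1)$ connected is one of them.

A symmetric monoidal $\infty$-category is an $\A_k$-module if and only if it is cartesian monoidal and admits natural operations $X^n\to X$ as indicated. The identities need only hold up to natural homotopy, with no coherence.
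\begin{center}\normalfont
\begin{tabular}{l p{0.7\textwidth}}
$k$ & operations and identities\\ \hline
$\N$ & none ($\A_\N=\Fop$)\\
$\Lambda_{\geq0}$, $\Lambda\neq\Z$ & means\\
$\Lambda$ & means, and $q$ with $q(x,y,y)=x=q(y,y,x)$\\
$\Lambda_+$ & means, and $q$ satisfying those identities of $x-y+z$ which have the same variables on both sides\\
$\Lambda\times\B$ & as for $\Lambda_+$, and an idempotent $\rho$ with $x\cdot\rho(x,y)=x$ and $\rho(x,y)\cdot y=y\cdot x$, where $x\cdot y=q(x,y,y)$\\
$\B$ & a semilattice operation\\
$0$ & the identity $x=y$
\end{tabular}
\end{center}
Here $\Lambda$ ranges over subrings of $\Q$, and `means' stands for an idempotent, cyclically symmetric $p$-ary operation for each prime $p$ invertible in $\Lambda$.
\end{main}

\noindent So far the parameters are sets of primes, much as in Bousfield and Kan's classification of solid rings \cite{BK}. This changes once there is a zero object. For $0<s\leq1$ and $a\in\Q^n$, put
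$$\|a\|_s=\sum_i\max(a_i,-a_i/s).$$
Let $\|a\|_0$ be $\sum a_i$ if all $a_i\geq0$, and $\infty$ otherwise. These functions are subadditive and submultiplicative. Hence for subrings $\Z\neq\Lambda\subseteq\Lambda'\subseteq\Q$ there is a subtheory $D(\Lambda,\Lambda',s)$ of $\Q$ whose $n$-ary operations are
$$\Aff_{\Lambda_{\geq0}}(n)\ \cup\ \{a\in(\Lambda')^n:\|a\|_s<1\}.$$

\begin{main}\label{B}
For subrings $\Z\neq\Lambda\subseteq\Lambda'\subseteq\Q$ and each real number $s\in[0,1]$, there is a unique solid Lawvere theory $\D(\Lambda,\Lambda',s)$ with homotopy category $D(\Lambda,\Lambda',s)$. Its modules are the cartesian monoidal $\infty$-categories admitting natural operations which satisfy the identities of $D(\Lambda,\Lambda',s)$ up to natural homotopy.

Conversely, let $T$ be a solid Lawvere theory with a zero object such that $hT$ is a subtheory of $\Q$. Then $T$ is $\Fpt$, or semiadditive, or exactly one of the $\D(\Lambda,\Lambda',s)$.
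\end{main}

\noindent For $s>0$, the real parameter is invisible after tensoring with $\Fin$ or with the sphere spectrum (Corollary \ref{moduli}). Passing to opposite categories gives cocartesian versions of both theorems. We do not classify all solid semiring $\infty$-categories, or even all solid Lawvere theories; see \S\ref{problems}.

\subsubsection*{Context}
\noindent Berman's results were published in \cite{Ber1,Ber2} and build on Gepner, Groth, and Nikolaus \cite{GGN}. Later work on idempotent algebras of $\infty$-categories has treated higher and parametrized forms of semiadditivity \cite{Harpaz,CSY,CLL,CKN}. We stay in Berman's setting, and none of our examples is semiadditive.

The discrete theories $\Aff_k$ are classical, and natural Mal'tsev operations on ordinary categories were studied by Johnstone \cite{Joh}. Durov \cite{Durov} treats commutative theories as generalized rings, and the $D(\Lambda,\Lambda',s)$ lie inside his archimedean local ring $\Z_{(\infty)}$.

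Our main tool is Taylor's work on idempotent operations \cite{Taylor}. The closest precedents for \S\ref{algebra} come from universal algebra. Kearnes represented commutative idempotent theories with a semilattice operation by semirings \cite{K1}. He also analyzed subdirectly irreducible models through their polynomial endomorphisms, obtaining criteria for Mal'tsev and semilattice operations \cite{K2}; we borrow that idea in Proposition \ref{embed}. Szendrei \cite{Sz} studied subtheories of $\Aff_k$ for rings $k$. Without a Taylor operation, a representation by semirings can fail \cite{Str}.

\subsubsection*{Organization}
\noindent In \S\ref{coherence}, we reduce the construction and recognition of solid theories to questions about homotopy categories. In \S\ref{algebra}, we study discrete commutative theories with a Taylor operation. We prove Theorem \ref{A} in \S\ref{affine} and Theorem \ref{B} in \S\ref{real}. In each case we first show that the list is complete, and then that each entry occurs.

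\section{Solid theories and their homotopy categories}\label{coherence}
\subsection{Preliminaries}
\noindent Lawvere theories (from now on, \emph{theories}) form a symmetric monoidal $\infty$-category $\Lawv$ with unit $\Fop$ \cite[\S3.2]{Thesis}. A commutative algebra in $\Lawv$ is a \emph{multiplicative theory}. Such a theory $T$ is solid if and only if the space of maps from $T$ to any multiplicative theory is empty or contractible.

If $T$ is solid, an associative or commutative algebra $K$ receives an algebra map from $T$ exactly when it is a $T$-module, and the space of such maps is then contractible \cite[\S4.8.2]{HA}. So these algebras are closed under limits, and they include the target of any algebra map out of one of them. Two solid theories which map to each other are equivalent.

A discrete theory is \emph{commutative} if any two of its operations commute. These are the discrete multiplicative theories. The homotopy category of any associative algebra in $\Lawv$ is commutative, because its multiplication restricts to the identity on both tensor factors. We call a discrete commutative theory $\pi$ \emph{1-solid} if it has at most one map to any discrete commutative theory. Equivalently, any two commuting $\pi$-model structures on a set coincide. If $T$ is solid, then $hT$ is 1-solid.

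A discrete commutative theory $\pi$ has a universal map to a commutative semiring, $\pi\to\lin\pi$. The image $(f_1,\ldots,f_n)$ of $f\in\pi(n)$ is its list of \emph{coefficients}, and the coefficients generate $\lin\pi$. For a multiplicative theory $T$ we have $\lin hT=h(T\otimes\Burn^{\mathrm{eff}})$. In any semiring, $u\leq v$ will mean that $u+w=v$ for some $w$.

\subsubsection*{Taylor operations}
\noindent An operation is \emph{idempotent} if $f(x,\ldots,x)=x$. A discrete theory is \emph{affine} if it has no constants and all its operations are idempotent. A \emph{Taylor operation} is an idempotent $m$-ary operation $t$ which satisfies, for each $i$, an identity $t(u)=t(v)$ with $u,v\in\{x,y\}^m$, $u_i=x$, and $v_i=y$. We use the following theorem \cite[\S5]{Taylor}: \emph{an affine theory has a Taylor operation if and only if it has no map to $\Fop$.} The next argument is also essentially Taylor's.

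\begin{lemma}\label{simple}
Let $X$ be a model in spaces of a theory $K$, and suppose $hK$ has a Taylor operation. Then each component of $X$ is simple. Given a map $A\to hK$ from a commutative affine theory, the homotopy groups of $X$ are modules over $\lin A\otimes\Z$, on which operations of $A$ act through their coefficients.
\end{lemma}

\begin{proof}
Fix a basepoint and $j\geq2$, and let $G=\pi_j\rtimes\pi_1$. The Taylor operation induces a homomorphism $G^m\to G$ which is the identity on the diagonal. Write it as $\prod\alpha_i(g_i)$, where the $\alpha_i$ have commuting images, and let $\alpha_S=\prod_{i\in S}\alpha_i$.

Each Taylor identity holds on $G$ up to conjugation. Restricting to the diagonal shows that the conjugation is trivial. Thus $\alpha_S=\alpha_{S'}$ for some sets with $i\in S\setminus S'$. Then $\alpha_i(g)$ commutes with $\alpha_{S'}(g')\alpha_{S^c}(g')=g'$ for all $g'$. So $g=\prod\alpha_i(g)$ is central, and $G$ is abelian.

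Idempotent operations therefore act on homotopy groups by homomorphisms, with no dependence on choices of paths. The last claim follows from the universal property of $\lin A$.
\end{proof}

\subsection{Coherence}
\begin{lemma}\label{algebraic}
The $\infty$-category of associative (or commutative) algebras in $\Lawv$ has the form $\mathrm{Fun}^\times(\mathcal T,\mathrm{Top})$, where the values of the functor corresponding to $K$ are finite products of the spaces $K(n)$.
\end{lemma}

\begin{proof}
This $\infty$-category is coreflective in the presentable $\infty$-category of algebras in cartesian monoidal $\infty$-categories, so it is cocomplete. The functors $K\mapsto K(n)$ are jointly conservative, and they are corepresented by freely adjoining an operation to $\Fop$.

They also preserve sifted colimits. Indeed, these are computed on underlying $\infty$-categories, which we may present as Segal spaces with the fixed set of objects $\N$. A levelwise sifted colimit of such Segal spaces is again one, since sifted colimits commute with finite products. Thus we have compact projective generators, and \cite[5.5.8.25]{HTT} applies.
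\end{proof}

\noindent If $\mathcal C$ has finite products, let $\mathrm{Nat}(\mathcal C)$ be the full subcategory of $\mathrm{Fun}^\times(\mathcal C,\mathcal C)$ on the finite powers of the identity. It is an associative algebra in $\Lawv$ under composition, and its operations are the natural transformations $X^n\to X$.

\begin{proposition}\label{recognize}
Let $T$ be a solid theory such that $hT$ has a Taylor operation. An associative algebra $K$ in $\Lawv$ is a $T$-module as soon as there is a map $hT\to hK$. Consequently:
\begin{enumerate}
\item $T$ is the only solid theory with homotopy category $hT$;
\item a symmetric monoidal $\infty$-category $\mathcal C$ is a $T$-module if and only if it is cartesian monoidal and there is a map $hT\to h\mathrm{Nat}(\mathcal C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a space $X$ and $j\geq1$, let
$$H_jX=\tau_{\leq j+1}\bigl(\tau_{\leq j-1}X\amalg_{\tau_{\leq j}X}\pi_0X\bigr).$$
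If the components of $X$ are simple, the relative Hurewicz theorem shows that $H_jX$ is the disjoint union of the spaces $K(\pi_j(X,x),j+1)$ over $x\in\pi_0X$, and that
$$\tau_{\leq j}X\cong\tau_{\leq j-1}X\times_{H_jX}\pi_0X.$$
In particular, $H_j$ preserves finite products of such spaces. Each $K(n)$ is a model of $K$, so Lemmas \ref{simple} and \ref{algebraic} give a pullback of algebras $\tau_{\leq j}K\cong\tau_{\leq j-1}K\times_{H_jK}hK$.

By hypothesis, $hK=\tau_{\leq0}K$ is a $T$-module. If $\tau_{\leq j-1}K$ is one, then so is $H_jK$, which receives a map from it, and hence so is $\tau_{\leq j}K$. Finally, so is $K=\lim\tau_{\leq j}K$.

For (1), two such theories are modules over each other. For (2), a module structure is an algebra map $T\to\mathrm{Fun}^\times(\mathcal C,\mathcal C)$, and any such map lands in $\mathrm{Nat}(\mathcal C)$.
\end{proof}

\begin{proposition}\label{exist}
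Let $\pi$ be 1-solid, and let $\mathcal K$ be the class of multiplicative theories $K$ admitting a map $\pi\to hK$. If $\mathcal K$ is closed under pullbacks, then $\pi\cong hT$ for a solid theory $T$.
\end{proposition}

\begin{proof}
The class $\mathcal K$ is closed under products, hence under all limits. It contains an object mapping to every other: adjoin to $\Fop$ an operation for each operation of $\pi$, and a path for each identity. A complete, locally small $\infty$-category with a weakly initial object has an initial object \cite[2.3.2]{NRS}. Let $T$ be initial in $\mathcal K$.

The space of maps $T\to K$ is contractible for $K\in\mathcal K$ and empty otherwise, so $T$ is solid. Since $\pi\in\mathcal K$, there are maps $\pi\rightleftarrows hT$. They are inverse because both theories are 1-solid.
\end{proof}

\section{Commutative theories with a Taylor operation}\label{algebra}
\noindent In this section, $A$ is a discrete commutative affine theory with a Taylor operation $t$ of arity $m$. Comparing coefficients of $x$ in the $i^{\text{th}}$ Taylor identity gives
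\begin{equation}\label{taylor}
t_i+\alpha_i=\beta_i,\qquad\text{with $\alpha_i$ and $\beta_i$ each a sum of distinct $t_j$, $j\neq i$.}
\end{equation}
For $g\in A(n)$, the operation $t*g=t(g(x_{11},\ldots,x_{1n}),\ldots,g(x_{m1},\ldots,x_{mn}))$ is again a Taylor operation, with coefficients $t_ig_j$. So we may choose $t$ such that any given finite subset of $\lin A$ lies in the semiring generated by the $t_i$.

Put $\sigma=z_1+\cdots+z_m\in\N[z]$, so that $\sigma(t)=1$. The coefficients of the $r$-fold product $t*\cdots*t$ are the terms in the expansion of $\sigma(t)^r$. Identifying variables, we find:
\begin{equation}\label{realize}
\text{if $\sigma^r=P_1+\cdots+P_n$ in $\N[z]$, some operation has coefficients $P_1(t),\ldots,P_n(t)$.}
\end{equation}
Call a monomial \emph{mixed} if it involves at least two variables. A mixed monomial of degree $r$ occurs at least $r$ times in $\sigma^r$.

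\subsection{Operations are determined by their coefficients}
\begin{proposition}\label{embed}
The map $A\to\Aff_{\lin A}$ is injective.
\end{proposition}

\begin{proof}
Suppose $f\neq g\in A(n)$ have the same coefficients. Take the submodel of $A(n)$ they generate, and divide by a congruence maximal among those separating them. We obtain a model $S$ generated by distinct elements $u,v$. It is simple, because by idempotence a congruence identifying $u$ and $v$ identifies everything.

For $J\subseteq\{1,\ldots,m\}$, let $t_J(x,o)$ be $t$ with $x$ in the positions $J$ and $o$ elsewhere. For $o\in S$, the map $t_J(-,o)$ is an endomorphism of $S$ fixing $o$. So it is either injective or constant at $o$. Let $\mathcal F_o$ be the collection of $J$ for which it is injective.

We claim that $\mathcal F_o$ does not contain disjoint sets $J,J'$. Adjoin a constant $o$ to $A$, obtaining a commutative theory whose $n$-ary operations are $A(n+1)$. Invert the unary operations $a=t_J(-,o)$ and $b=t_{J'}(-,o)$. Placing $a^{-1}x$ in the positions $J$ of $t$, $b^{-1}y$ in the positions $J'$, and $o$ elsewhere gives a binary operation with unit $o$. By the Eckmann--Hilton argument, the localized theory is a commutative semiring. So $f=g$ there, which means that $(ab)^Nf=(ab)^Ng$ in $A(n+1)$ for some $N$. Hence $(ab)^Nu=(ab)^Nv$ for every choice of $o\in S$, proving the claim.

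The element $t_J(u,v)=t_{J^c}(v,u)$ differs from $v$ or from $u$, so $J\in\mathcal F_v$ or $J^c\in\mathcal F_u$. Together with the claim, this gives $\mathcal F_u\subseteq\mathcal F_v$, and by symmetry $\mathcal F_u=\mathcal F_v=\mathcal F$. Exactly one of $J$ and $J^c$ lies in $\mathcal F$. Therefore $t_J(u,v)$ is $u$ for $J\in\mathcal F$, and $v$ otherwise.

Let $J$ be minimal in $\mathcal F$; it is nonempty. If $J=\{i\}$, then $t$ is the $i^{\text{th}}$ projection on $\{u,v\}$, contradicting the $i^{\text{th}}$ Taylor identity. Otherwise split $J$ into nonempty sets $J_1,J_2$. None of $J_1,J_2,J^c$ is in $\mathcal F$, so identifying the variables in each gives the majority operation on $\{u,v\}$. But majority does not commute with itself, as the matrix with rows $(u,u,v)$, $(v,u,u)$, $(v,v,v)$ shows.
\end{proof}

\begin{lemma}\label{cancel}
Every element of $\lin A$ is $\leq$ some positive integer. If $u+w=v+w$ in $\lin A$, with $w\leq Nu$ and $w\leq Nv$ for some $N\geq1$, then $u=v$.
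\end{lemma}

\begin{proof}
The first claim holds because coefficients are $\leq1$. For the second, take $r>2N$ and expand $1=\sigma(t)^r=\sum c_j$ into $m^r$ monomials. Pass from $u=\sum c_ju$ to $v=\sum c_jv$ by changing one summand at a time. The $j^{\text{th}}$ change preserves the total if the other summands add up to an element $\geq c_jw$.

If $c_j$ is mixed, at least $2N$ other summands have the same monomial. At least $N$ of these carry the same letter $u$ or $v$, which suffices. If $c_j=t_i^r$, the same count shows that the other summands add up to at least $t_i^{r-1}\sum_{l\neq i}t_lw$. This is $\geq t_i^rw$ by (\ref{taylor}).
\end{proof}

\subsection{Which coefficients occur}
\begin{proposition}\label{convex}
If $A\subseteq\Aff_{\Q_{\geq0}}$, then $A=\Aff_{\Lambda_{\geq0}}$ for a subring $\Lambda\neq\Z$ of $\Q$.
\end{proposition}

\begin{proof}
Here we compute coefficients in $\Q$. Let $\Lambda$ be the ring they generate. It is not $\Z$, since $t$ is not a projection. It suffices to show that $A$ contains the mean $m_d=(1/d,\ldots,1/d)$ whenever $d\geq2$ and $1/d\in\Lambda$. Choose $t$ with $1/d\in\Z[t_1,\ldots,t_m]$.

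By (\ref{taylor}), $t_i^2=t_i(\beta_i-\alpha_i)$, so $1=\sigma(t)^2$ is an integer combination of mixed monomials. Hence $1/d=V(t)$ for an integer combination $V$ of mixed monomials. Multiplying its terms by powers of $\sigma$, we make $V$ homogeneous, say of degree $l$. Write $\sigma^r=dH+W$ in $\N[z]$, where $W$ has coefficients less than $d$, and set
$$P=H\sigma^l+WV.$$
Then $P(t)=1/d$, and $P$ contains only mixed monomials. The coefficients of $P-\sigma^{r+l}/d=W(V-\sigma^l/d)$ are bounded independently of $r$. So for large $r$, both $P$ and $\sigma^{r+l}-(d-1)P$ lie in $\N[z]$. Now apply (\ref{realize}).
\end{proof}

\noindent Call a semiring \emph{regular} if $2+b=1$ for some $b$. Its additive monoid is then a commutative inverse monoid: each $x$ has a unique $-x$ with $x-x+x=x$ and $-x+x-x=-x$, and $-x=(-1)x$. Put $e=1-1$, so that
$$e+e=e=e^2,\qquad x-x=ex,\qquad x+ex=x.$$
If $x$ is $\leq$ a positive integer, then $e+ex=e$, and so $1+ex=1$.

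\begin{proposition}\label{regular}
If $k=\lin A$ is regular, then $A$ contains every $a\in\Aff_k(n)$ such that $ea_i=e$ for some $i$.
\end{proposition}

\begin{proof}
We first show that $x+c(y-z)$, that is $(1,c,-c)$, lies in $A$ for all $c\in k$. The set of such $c$ contains $0$ and is closed under addition. Choose $t$ such that $c$ and $-1$ are values at $t$ of polynomials in $\N[z]$.

By (\ref{taylor}), $t_i^2+e\alpha_it_i=(\beta_i-\alpha_i)t_i$ is a sum of mixed monomials. Hence so is $1=\sigma(t)^2+\sum e\alpha_it_i$. Multiplying $c$ by powers of this expression, we write $c$ as a sum of mixed monomials of arbitrarily large degree. So we may assume that $c=\mu(t)$, with $\mu$ mixed of large degree $r$.

Write $-1=V(t)$, with $V\in\N[z]$ homogeneous of degree $l$. Since $r$ is large, $W=\sigma^{r+l}-2\mu(\sigma^l+V)$ lies in $\N[z]$. Apply (\ref{realize}) to
$$\sigma^{r+l}=(W+\mu\sigma^l+\mu V)+\mu\sigma^l+\mu V.$$
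The coefficients are $W(t)+ec$, $c$, and $-c$. The first equals $W(t)+2ec=1$, as required.

Now suppose $ea_1=e$. The operation $x_1+\sum_{i>1}a_i(x_i-x_1)$ lies in $A$. Its first coefficient is $a_1+e\sum_{i>1}a_i=a_1$, so it is $a$.
\end{proof}

\subsection{The theories $\Aff_k$}
\noindent Call a semiring \emph{admissible} if it appears in Theorem \ref{A} and is not $\N$. A homomorphism from an admissible $k$ to a commutative semiring $k'$ is unique if it exists. It exists under the following conditions.
\begin{itemize}
\item $k=\Lambda_{\geq0}$: the primes invertible in $\Lambda$ are invertible in $k'$.
\item $k=\Lambda_+$: in addition, $k'$ is regular.
\item $k=\Lambda$: as for $\Lambda_+$, and $e=0$.
\item $k=\Lambda\times\B$: as for $\Lambda_+$, and there is $\eta$ with $e\eta=0$ and $\eta+e=1$. (Two such elements both equal their product.)
\item $k=\B$ or $0$: respectively $1+1=1$ or $1=0$.
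\end{itemize}
If $k$ is admissible and regular, then $ek=\{0,e\}$, so every element of $\Aff_k$ satisfies the hypothesis of Proposition \ref{regular}. Combining the last three propositions:

\begin{corollary}\label{whole}
If $k=\lin A$ is admissible, then $A\cong\Aff_k$.
\end{corollary}

\begin{proposition}\label{onesolid}
If $k$ is admissible, then $\Aff_k$ has a Taylor operation, $\lin\Aff_k\cong k$, and $\Aff_k$ is 1-solid.
\end{proposition}

\begin{proof}
A mean $m_p$ is a Taylor operation, and so is $(1,1,1,-1,-1)$. Put $k'=\lin\Aff_k$. We first construct a map $\iota:k\to k'$. The coefficients of $m_p$ in $k'$ are equal, so they invert $p$.

If $k$ is regular, let $q=(1,-1,1)$, and let $(a,\varepsilon)$ be the coefficients in $k'$ of $x\cdot y=q(x,y,y)$. The identities $x\cdot(x\cdot y)=x\cdot y=x\cdot(y\cdot x)$ give $a+\varepsilon a=a$ and $\varepsilon a=\varepsilon$, so $a=a+\varepsilon=1$. By symmetry $q$ has coefficients $(1,b,1)$. Thus $k'$ is regular, and $\varepsilon=1+b=e$. For $k=\Lambda$, $\B$, or $0$, the remaining condition follows from $x\cdot y=x$, $x\cdot y=y\cdot x$, or $x=y$, respectively. For $k=\Lambda\times\B$, the operation $\rho=(e,\eta)$ satisfies $x\cdot\rho=x$ and $\rho\cdot y=y\cdot x$, so its second coefficient in $k'$ serves as $\eta$.

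So $\iota$ exists, and by uniqueness it is a section of $k'\to k$. It is onto when $k=\Lambda_{\geq0}$, since the means generate $\Aff_k$. When $k$ is regular and $a\in\Aff_k(n)$, Proposition \ref{regular} provides an operation with coefficients $\iota(a)$. This operation can only be $a$, so again $\iota$ is onto.

Finally, two maps from $\Aff_k$ to a commutative theory land in its affine subtheory of idempotent operations. They induce the same map on $\lin\Aff_k=k$, so they agree by Proposition \ref{embed}.
\end{proof}

\section{Affine theories}\label{affine}
\subsection{The list is complete}
\begin{proposition}\label{completeA}
If $T$ is a nonzero solid theory with $T(1)$ connected, then $T\cong\Fop$ or $hT\cong\Aff_k$ for an admissible $k$.
\end{proposition}

\begin{proof}
A constant would make the generator of $T$ a retract of the terminal object. So there is none, and $A=hT$ is affine. If $A$ maps to $\Fop$, so does $T$, and $T\cong\Fop$. We may therefore assume that $A$ has a Taylor operation. Put $k=\lin A$, so that $k\otimes k\cong k$. By Corollary \ref{whole}, it suffices to show that $k$ is admissible.

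First consider $R=k\otimes\Z$. It is $\pi_0$ of the solid connective ring spectrum $E$ corresponding to $T\otimes\Burn$ \cite[\S3.2.3]{Thesis}. The homology of $E$ over a field is an idempotent algebra, so it is zero or that field. In particular $H_1(E;\mathbb F_p)=0$, so $R$ is torsion-free, and $R\otimes\Q$ has dimension at most one. Thus $R$ is zero or a subring $\Lambda$ of $\Q$.

Next consider $k\otimes\B$, the quotient of $k$ identifying $u$ and $v$ when each is $\leq$ a multiple of the other. If it is zero, then $1\leq0$, so $k=R$ and we are done. Otherwise it maps to $\B$, by the indicator function of a maximal multiplicative subset avoiding $0$. An epimorphism with a retraction is invertible, so $k\otimes\B=\B$. Therefore $k=I\amalg k^+$, where $I$ is the ideal of elements with additive inverses, and $k^+$ consists of the elements $u$ with $1\leq Nu$ for some $N$. By Lemma \ref{cancel}, $k^+\to R$ is injective.

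We claim that $I=I^2$. Adjoin an absorbing element $\infty$ to the group $I/I^2$. The result is a $k$-module, on which $I$ acts by zero, and $k^+$ acts naturally and fixes $\infty$. There are two additive maps from $k$ to this module which send $k^+$ to $\infty$: one is zero on $I$, and the other is the quotient map. Since $k\otimes k\cong k$, both are $k$-linear. They agree at $1$, so they are equal, proving the claim.

If $u\in I$ vanishes in $R$, then $u+n=n$ for some integer $n$. Multiplying by $w\in I$ and cancelling $nw$ gives $uw=0$. The image of $I$ in $R$ is an idempotent ideal, so there are two cases.

If the image is $R$, choose $\eta\in I$ with $\eta+n=1+n$. Then $w\eta=w$ for all $w\in I$, so $I\to R$ is bijective. Since $k^++I\subseteq k^+$, also $k^+\to R$ is bijective. Hence $k\cong R\times\B$.

If the image is zero, then $I=I^2=0$, and we may assume $R=\Lambda$. Suppose $k^+\subseteq\Lambda$ contains a nonpositive number $u$. Since $1+y=Nu$ for some $y$, it contains a negative number. It then contains $-1$, hence all of $\Lambda$, and $k\cong\Lambda_+$. Otherwise $k\subseteq\Q_{\geq0}$, and Propositions \ref{embed} and \ref{convex} apply.
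\end{proof}

\subsection{Each entry occurs}
\begin{proposition}\label{existA}
Let $k$ be admissible, and let $K=K_1\times_{K_0}K_2$ be a pullback of multiplicative theories. If $\Aff_k$ maps to each $hK_i$, then it maps to $hK$.
\end{proposition}

\begin{proof}
The given maps are compatible, by Proposition \ref{onesolid}. Let $E$ be the commutative affine theory of idempotent operations in $hK\times_{hK_1\times hK_2}\Aff_k$. We will construct a map $\Aff_k\to E$. Put $R=k\otimes\Z$.

\emph{Step 1: the fibers of $E\to\Aff_k$.} The map $E\to\Aff_k$ is onto. Indeed, any operation lifts to some $f$ in $hK$. The unary operation $f(x,\ldots,x)$ is the identity in $hK_1$ and $hK_2$, so it is invertible, and we may divide $f$ by it. Moreover:
\begin{itemize}
\item[$(*)$] each fiber of $E(n)\to\Aff_k(n)$ is, as an $E$-model, a subquotient of an $R$-module.
\end{itemize}
To see this, note that the homotopy fiber of $K(n)\to K_1(n)\times K_2(n)$ through a given point is a loop space of $K_0(n)$. An operation of $K$, together with a homotopy exhibiting its idempotence, acts on this fiber sequence. So the corresponding fiber of $\pi_0K(n)\to\pi_0K_1(n)\times\pi_0K_2(n)$ is a quotient of $\pi_1K_0(n)$ as an $E$-model. This group is an $R$-module by Lemma \ref{simple}.

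If $R=0$, then $E=\Aff_k$ by $(*)$. So assume $R=\Lambda$.

The theory $E$ has a Taylor operation. Otherwise $E(2)$ would surject onto a two-element model in which all operations are projections. But a lift of a Taylor operation of $\Aff_k$ satisfies the Taylor identities on each fiber, by $(*)$. So the surjection would be constant on fibers and factor through $\Aff_k(2)$, which is impossible for the same reason. Thus \S\ref{algebra} applies to $E$. Put $k'=\lin E$.

\emph{Step 2: means.} Let $p$ be invertible in $\Lambda$, and lift $m_p$ to $f\in E(p)$. The cyclic permutations $f^{(1)},\ldots,f^{(p)}$ of $f$ lie in one fiber, on which $f$ acts symmetrically. So $f(f^{(1)},\ldots,f^{(p)})$ is cyclically symmetric. In particular, $p$ is invertible in $k'$.

Suppose $k=\Lambda_{\geq0}$. The commutative affine theory freely generated by such cyclic operations has a Taylor operation, and its semiring is $\Lambda_{\geq0}$. By Corollary \ref{whole} it is $\Aff_k$, and we are done. Now assume $k$ is regular. By Propositions \ref{embed} and \ref{regular}, it suffices to find a map $k\to k'$.

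\emph{Step 3: $k'$ is regular.} Let $R'=k'\otimes\Z$, and let $\Gamma\subseteq R'$ be the image of $k'$. The kernel of $R'\to R$ is generated by the differences $\delta=u_i-v_i$, for $u$ and $v$ in a common fiber. Lift $(1,-1,1)$ to $g\in E(3)$. By $(*)$, $g(u,v,v)=u=g(v,v,u)$. So the coefficients of $g$ act on every such $\delta$ as $1,-1,1$.

It follows that $g(u,v,-)$ and $g(v,u,-)$ change the $i^{\text{th}}$ coefficient of an element of the fiber by $\delta$ and $-\delta$. Hence $v_i+N\delta\in\Gamma$ for all $N\in\Z$. As $1-v_i\in\Gamma$, the element $\delta$ lies in
$$\mathfrak a=\{\delta\in R':\text{for some }C\in\N,\ C+N\delta\in\Gamma\text{ for all }N\in\Z\}.$$
This subgroup is an ideal: for $y\in\Gamma$, choose an integer $n$ with $n-y\in\Gamma$, and write $nC+Ny\delta=y(C+N\delta)+(n-y)C$. So $\mathfrak a$ contains the kernel of $R'\to R$.

Choose $b\in\Gamma$ lifting $-1$. Then $1+b\in\mathfrak a$, so $C-(C+1)(1+b)\in\Gamma$ for some $C$. Adding $(C+1)b$ shows that $-1\in\Gamma$. That is, $1+b'+w=w$ for some $b',w\in k'$. Adding $1$ and applying Lemma \ref{cancel} gives $2+b'=1$.

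This settles $k=\Lambda_+$. By Proposition \ref{regular}, it also provides an operation $x\cdot y=(1,e)$ in $E$. This acts on each fiber as the first projection.

\emph{Step 4: the remaining cases.} If $k=\Lambda$, then $x$ and $x\cdot y$ lie in one fiber. So $x\cdot(x\cdot y)=x$, and $e=0$ in $k'$.

If $k=\Lambda\times\B$, lift $(e,\eta)$ to $\rho\in E(2)$, with second coefficient $c\in k'$. Then $x\cdot\rho$ lies in the fiber of $x$, so $x\cdot(x\cdot\rho)=x$ and $ec=0$. Also $y\cdot x$ and $\rho\cdot y$ lie in one fiber, so $\rho(y\cdot x,\rho\cdot y)=\rho\cdot y$. Comparing coefficients of $y$ in $R'$ gives $1-c+c^2=c$. Thus $\eta'=c(2-c)\in k'$ satisfies $e\eta'=0$, and $\eta'+w=1+w$ for some $w$. Adding $-w+e$ gives $\eta'+e=1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For admissible $k$, the theory $\A_k$ exists by Propositions \ref{exist}, \ref{onesolid}, and \ref{existA}, and it is unique by Proposition \ref{recognize}. It determines $k=\lin h\A_k$. Proposition \ref{completeA} shows that the list is complete, and also gives uniqueness for $k=\N$.

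It remains to identify the modules. The theory $h\mathrm{Nat}(\mathcal C)$ is commutative. So by Proposition \ref{recognize}, we need only check that each admissible row of the table presents $\Aff_k$ as a commutative theory. For $k=\Z_+$ this holds because $q=(1,-1,1)$ generates $\Aff_{\Z_+}$, and two terms in $q$ agree there exactly when they agree over $\Z$ and contain the same variables. Each other row presents an affine theory with a Taylor operation. Taking coefficients in the listed identities gives the conditions stated before Corollary \ref{whole}, so its semiring is $k$, and that corollary applies.
\end{proof}

\section{The real place}\label{real}
\subsection{The list is complete}
\noindent Fix a 1-solid subtheory $\pi\subseteq\Q$ which contains the constant $0$, does not contain $x+y$, and is not $\Fpt$. Then $\pi$ has no map to $\Fpt$, since 1-solid theories which map to each other are isomorphic. In this subsection, coefficients are rational numbers. They all lie in $M=\pi(1)$. Let $\Lambda'$ be the ring generated by $M$, which is also its additive span.

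\begin{lemma}\label{count}
Let $Y\subseteq\Q$ generate the additive group $G$, and let $0\neq\gamma\in Y$. If $x_n\in G$ have bounded denominators and $x_n/\gamma\to+\infty$, then for large $n$, $x_n$ is a sum of $x_n/\gamma+O(1)$ elements of $Y$.
\end{lemma}

\begin{proof}
The torsion group $G/\gamma\Z$ is generated by $Y$ as a monoid, and the $x_n$ take finitely many values in it.
\end{proof}

\begin{proposition}\label{bounded}
We have $M\subseteq[-1,1]$.
\end{proposition}

\begin{proof}
An \emph{ideal} is a subset of $M$ closed under the operations of $\pi$. The ideal $\{c:(c,c)\in\pi\}$ is proper, so it lies in a maximal ideal. The complement of that maximal ideal is multiplicative, by the same argument as for rings. Inverting it gives a larger subtheory of $\Q$ which satisfies our hypotheses. So we may assume that the nonunits of $M$ form an ideal $\m$. Since $x+y\notin\pi$, no operation has two unit coefficients.

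Suppose that $M\not\subseteq[-1,1]$, so that $M$ has arbitrarily large elements.

\emph{Claim.} The following cannot both hold:
\begin{itemize}
\item the additive span of $\m$ contains $1$;
\item there are an idempotent $f\in\pi(m)$ and $y_1,\ldots,y_m\in\m$ with $1-y_i\in\sum_{j\neq i}f_j\Lambda'$.
\end{itemize}
If they do, expand $1=\sigma(f)^r$ and rewrite each $f_i^r(1-y_i)$ in terms of the monomials $f_i^{r-1}f_j$. We obtain
$$1=\sum_if_i^ry_i+\sum_{\mu\text{ mixed}}(n_\mu+\lambda_\mu)\mu(f).$$
Here $n_\mu\geq r$ is the multiplicity of $\mu$ in $\sigma^r$, and the $\lambda_\mu$ lie in a finite subset of $\Lambda'$ independent of $r$. The span of $\m$ is $\Lambda'$, and $\m$ contains some $\gamma>1$. By Lemma \ref{count}, for large $r$ each $n_\mu+\lambda_\mu$ is a sum of $n_\mu$ elements of $\m$, some of them zero. So $1$ is a value of the $r$-fold product $f*\cdots*f$ on elements of $\m$. This is absurd, and the claim follows.

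Taking $y_i=f_i$ in the claim shows that every idempotent operation has a unit coefficient. Hence so does every operation whose coefficients have unit sum.

Now a multiplicative function $\chi$ from $M$ to a commutative semiring defines a map of theories provided that $\chi(1)=1$ and $\chi(\sum f_i)=\sum\chi(f_i)$ for all operations $f$. If every operation with a unit coefficient had unit sum, the indicator function of the units would thus define a map $\pi\to\Fpt\subseteq\N$. So this fails for some operation. Scaling it and identifying variables, we find $(1,c)\in\pi$ with $c\in\m$ and $d=1+c\in\m$. In particular $c\neq0$, and the span of $\m$ contains $1$.

Suppose some idempotent operation is not a projection. Identifying variables, we find an idempotent $(u,b)$ with $0\neq b\in\m$, and then $u$ is a unit. Split the finite ring $\Lambda'/b$ as $Q_1\times Q_2$, with $c$ nilpotent in $Q_1$ and invertible in $Q_2$. Choose $j\geq1$ with $c^j=0$ and $d^j=1$ in $Q_1$. The elements $d^j+nc^{j+1}$, $n\in\N$, lie in $\m$, by repeated use of $(1,c)$. All of them equal $1$ in $Q_1$, and one of them equals $1$ in $Q_2$. Taking that one as $y_1$, and $y_2=0$, contradicts the claim.

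So all idempotent operations are projections, and an operation with unit sum has only one nonzero coefficient. Moreover, no nonzero operation $g$ has sum zero, since $x+c\,g(y_1,\ldots,y_n)$ would be idempotent.

Consider the semiring $\{0<1<\infty\}$, with maximum as addition and $\infty^2=\infty$. Let $\chi$ send $0$ to $0$, units to $1$, and everything else to $\infty$. By the last paragraph, $\chi$ defines a map of theories. Composing with the endomorphism $\infty\mapsto1$ gives a second map, which differs at $c$. This contradicts 1-solidity.
\end{proof}

\begin{proposition}\label{completeB}
We have $\pi=D(\Lambda,\Lambda',s)$ for some $\Z\neq\Lambda\subseteq\Lambda'$, with $s=-\inf M$.
\end{proposition}

\begin{proof}
Write $\|f\|=\|f\|_s$. Every operation has $\|f\|\leq1$. For $s=0$ this is clear. For $s>0$, evaluate $f$ at $1$ where $f_i<0$, and at elements of $M$ near $-s$ elsewhere; the result is at least $-s$.

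We claim that an operation of norm $1$ has no negative coefficient. Assume $s>0$. Let $X=\{0,1,\gamma,\gamma',\gamma\gamma'\}$ be the commutative monoid with zero in which $\gamma^2$ and $\gamma'^2$ are $1$ if $s=1$, and $0$ if $s<1$. Write $[a]=1$ for $a>0$ and $[a]=\gamma$ for $a<0$. Define $f(x_1,\ldots,x_n)=z$ if $\|f\|=1$ and $[f_i]x_i=z$ whenever $f_i\neq0$. In all other cases, let $f(x)=0$.

This makes $X$ a $\pi$-model. Indeed, for $z\neq0$, we have $f(g_1(x),\ldots,g_m(x))=z$ exactly when
$$\|f\|=1,\qquad\|g_i\|=1\text{ if }f_i\neq0,\qquad[f_i][g_{ij}]x_j=z\text{ if }f_ig_{ij}\neq0.$$
The last condition excludes cancellation in $\sum_if_ig_{ij}$, and for $s<1$ it excludes products of two negative coefficients. Given the first two conditions, these are the only ways for the composite to have norm below $1$. So the same conditions say that the composite sends $x$ to $z$.

Using $\gamma'$ in place of $\gamma$ gives a second model structure, which commutes with the first by the same description. If $\|f\|=1$ and $f$ has a negative coefficient, the two structures differ at $x_i=[f_i]$. This proves the claim.

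The operations of norm $1$ therefore form an affine subtheory $A\subseteq\Aff_{\Q_{\geq0}}$. An $A$-model $Y$ extends to a $\pi$-model $Y\amalg\{0\}$: let $f(x)=0$ if $\|f\|<1$, or if $x_i=0$ for some $i$ with $f_i\neq0$. Commuting structures extend to commuting structures, so $A$ is 1-solid. If $A$ mapped to $\Fop$, it would equal $\Fop$, and collapsing the operations of norm below $1$ would give a map $\pi\to\Fpt$. So $A$ has a Taylor operation, and $A=\Aff_{\Lambda_{\geq0}}$ by Proposition \ref{convex}.

Finally, let $a\in(\Lambda')^n$ with $\|a\|<1$. Let $N$ run through the powers of a prime invertible in $\Lambda$. Apply Lemma \ref{count} to each nonzero $Na_i$, with $Y=M$ and with $\gamma$ equal to $1$ or close to $-s$. For large $N$, this writes the $Na_i$ as sums of elements of $M$, with at most $N$ summands in total. Composing $m_N$ with these unary operations and with zeros gives $a$.
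\end{proof}

\begin{remark}
Durov's ring $\Z_{(\infty)}$ has operations $\{a\in\Q^n:\sum|a_i|\leq1\}$. By the proposition it is not 1-solid, and $D(\Q,\Q,1)$ is its largest 1-solid subtheory containing $0$.
\end{remark}

\subsection{Each entry occurs}
\noindent Fix $D=D(\Lambda,\Lambda',s)$ and a prime $p$ invertible in $\Lambda$. Let $k=\Lambda'$ if $s>0$, and $k=\Lambda'_{\geq0}$ if $s=0$. Let $T_0$ be the solid theory $\A_{\Lambda_{\geq0}}\otimes\Fpt$.

A model $X$ of $T_0$ in spaces has convex combinations over $\Lambda$, a basepoint $0$, and an endomorphism $c(x)=\frac1px+(1-\frac1p)0$. Let $X_\infty$ be the colimit of $X\xrightarrow{c}X\xrightarrow{c}\cdots$. Let $X^\circ\subseteq X$ be the union of the components containing a convex combination in which $0$ has positive weight. On $\pi_0$, the next lemma is a form of the familiar cancellation law in the interior of a convex set \cite{Neu}.

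\begin{lemma}\label{interior}
The map $X^\circ\to X_\infty$ is an inclusion of components, and $c$ acts invertibly on $X_\infty$.
\end{lemma}

\begin{proof}
Suppose $u,v\in\pi_0X^\circ$ and $c^ju=c^jv$. Let $N$ be a large power of $p$. Write $u$ as the mean of $N$ copies of $u$, and replace the copies by $v$ one at a time. At each step, the other copies contain $0$ with total weight at least $(p^j-1)/N$. We may therefore regroup, so that the step replaces $c^ju$ by $c^jv$ with weight $p^j/N$. Hence $u=v$.

Call $\theta:X\to X$ a \emph{contraction} if it is a convex combination $\varepsilon x+\sum\lambda_ix_i$, with the $x_i$ fixed and $\varepsilon$ a power of $1/p$. Up to homotopy, contractions are closed under composition. The contraction $\kappa_\varepsilon(x)=\varepsilon x+(1-\varepsilon)u$ is an equivalence on the component of $u$, since by Lemma \ref{simple} it multiplies the homotopy groups by $\varepsilon$. If $\theta$ is any contraction preserving this component, then
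$$\kappa_{1/p}\theta(x)\simeq\tfrac1p\kappa_\varepsilon(x)+\tfrac1p\theta(u)+(1-\tfrac2p)u\simeq\kappa_{1/p}\kappa_\varepsilon(x),$$
so $\theta$ is also an equivalence on it.

For $u\in X^\circ$, regrouping as above gives a contraction $\theta$ with $\theta(cu)\simeq u$. Then $\theta c$ and $c\theta$ are equivalences on the components of $u$ and $cu$, respectively. So $c$ is an equivalence between these components. As $c(X)\subseteq X^\circ$, both assertions follow.
\end{proof}

\noindent Thus $X\mapsto X_\infty$ is the localization inverting $c$. If $K$ is a multiplicative theory over $T_0$, it follows that $K[c^{-1}](n)\cong K(n)_\infty$. In particular, $K\mapsto K[c^{-1}]$ commutes with pullbacks and with passage to homotopy categories. The theory $hK[c^{-1}]$ is a commutative semiring, with addition $c^{-1}m_p(x,y,0,\ldots,0)$. For example, $D[c^{-1}]=k$.

Since $\Lambda'$ is dense in $\mathbb R$, any $a\in k^n$ with $\|a\|_s<1$ can be written
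\begin{equation}\label{split}
a=m_N(0,b_1x_{i_1},\ldots,b_{N-1}x_{i_{N-1}}),\qquad b_j\in k,\quad\|b_j\|_s<1,
\end{equation}
for a large power $N$ of $p$. Indeed, we may split each $Na_i$ into $\lfloor N\|a_i\|_s\rfloor+1$ summands of norm below $1$, and pad with zeros.

\begin{lemma}\label{criterion}
The theory $D$ is 1-solid. If $E$ is a discrete commutative theory over $T_0$, then $D$ maps to $E$ if and only if there is a map $\iota:k\to E[c^{-1}]$ such that $\iota(a)$ comes from $E(n)^\circ$ for every $a\in k^n$ with $\|a\|_s<1$.
\end{lemma}

\begin{proof}
The target of any map $D\to E$ is a theory over $T_0$ in a unique way, which determines the map on convex operations. By (\ref{split}), the other operations are sent into $E(n)^\circ$, which embeds in $E[c^{-1}](n)$ by Lemma \ref{interior}. So their images are determined by the induced semiring map $k\to E[c^{-1}]$, which is unique. This proves 1-solidity and the necessity of the condition.

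Conversely, the condition tells us where to send each operation, and we must check composition. This is clear if the outer operation is convex, along with each inner operation that has nonzero weight. Otherwise, the two operations to be compared both lie in $E(n)^\circ$ and agree in $E[c^{-1}]$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We verify the hypothesis of Proposition \ref{exist}. Let $K=K_1\times_{K_0}K_2$, where $D$ maps to each $hK_i$. Each $K_i$ has a zero object and is an $\A_{\Lambda_{\geq0}}$-module, and each $K_i[c^{-1}]$ is an $\A_k$-module, by Proposition \ref{recognize}. These conditions pass to pullbacks. So $K$ is a theory over $T_0$, and there is a map $\iota:k=\lin\Aff_k\to hK[c^{-1}]$.

Let $b\in k$ with $\|b\|_s<1$. Represent $\iota(b)$ by a point of
$$K(1)_\infty\cong K_1(1)_\infty\times_{K_0(1)_\infty}K_2(1)_\infty.$$
By Lemmas \ref{interior} and \ref{criterion}, its three projections lie in the unions of components $K_i(1)^\circ$. So it comes from the pullback of these, and hence from $K(1)$. By (\ref{split}), $\iota(a)$ now comes from $\pi_0K(n)^\circ$ whenever $\|a\|_s<1$. Thus $D$ maps to $hK$, and $\D(\Lambda,\Lambda',s)$ exists. Since $D$ contains the Taylor operation $m_p$, Proposition \ref{recognize} gives uniqueness and the description of modules.

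Conversely, let $T$ be as in the theorem. If $hT$ contains $x+y$, then $hT$ is semiadditive, and so is $T$. If $hT=\Fpt$, then $T$ and $\Fpt$ map to each other, so they are equivalent. Otherwise Propositions \ref{bounded} and \ref{completeB} apply. The parameters can be read off from $hT$: the idempotent operations determine $\Lambda$, and the unary operations determine $\Lambda'$ and $s$.
\end{proof}

\begin{corollary}\label{moduli}
Fix $\Z\neq\Lambda\subseteq\Lambda'$. The solid semiring $\infty$-categories $\D(\Lambda,\Lambda',s)$, for $0<s\leq1$, form a strictly increasing chain. They all have the same tensor product with $\Fin$, and their tensor products with $\vec{\mathbb S}$ vanish.
\end{corollary}

\begin{proof}
The homotopy categories form a strictly increasing chain, which lifts by Proposition \ref{recognize}. The tensor product with $\Fin$ is solid, with homotopy category $\lin D=D[c^{-1}]=\Lambda'$. This has a Taylor operation, so the tensor product does not depend on $s$. The last claim holds for any symmetric monoidal $\infty$-category with terminal unit \cite[\S2.3.2]{Thesis}.
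\end{proof}

\section{Problems}\label{problems}
\noindent Tensor products of solid theories are solid, and they can leave the ranges covered here. For example, $\A_\B\otimes\Fpt$ has as its homotopy category the theory of pointed semilattices. It has three unary operations, does not embed in $\Q$, and is not semiadditive.

\begin{question}
What are all the solid Lawvere theories? Are there real parameters other than the one in Theorem \ref{B}?
\end{question}

\noindent The diagonal $X\to X\times X$ is essential to our arguments, since without it there are no Taylor operations.

\begin{question}
Is there an analogue of Proposition \ref{recognize} for solid PROPs which are neither cartesian nor cocartesian monoidal?
\end{question}

\end{document}
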